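# Solitons in a medium of self-focusing and self-defocusing layers need no minimum average nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atai and Malomed simulated a Bragg-grating waveguide whose Kerr coefficient periodically changes its sign, and concluded that stable solitons require an average Kerr coefficient of at least about 0.3. We prove that no such minimum exists for exponentially long propagation. At a fixed small power, every nonzero average supports a pulsating gap soliton, whose lifetime is at least exponential in its width. Linearized perturbations remain bounded, modulo phase and position, over such distances, and a nonlinear orbital stability estimate follows. The admissible power does not shrink as the average tends to zero. The same holds for the nonlinear Schrödinger (NLS) model with any positive average, where positivity is also shown to be necessary. Finally, the launching protocol used in the simulations has a threshold of its own, which tends to 1/4 for broad beams in both models.

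## 1. Introduction and formulation of the model

A Bragg grating (BG) opens a gap in the spectrum of a waveguide, and Kerr nonlinearity of either sign creates solitons in that gap [2]. Atai and Malomed [1] asked whether these solitons survive when the sign alternates along the propagation direction. Their model is

$$
\begin{aligned}
iu_z+iu_x+\gamma(z)\left(\tfrac12|u|^2+|v|^2\right)u+v&=0,\\
iv_z-iv_x+\gamma(z)\left(\tfrac12|v|^2+|u|^2\right)v+u&=0,
\end{aligned}\tag{1}
$$

which they compared with the NLS equation

$$iu_z+\tfrac12u_{xx}+\gamma(z)|u|^2u=0.\tag{2}$$

We allow any real measurable $\gamma$ with period $L$ and $|\gamma|\le G$, and denote its average by $\bar\gamma$. In [1], $L=1$, and $\gamma$ takes values $\gamma_\pm$ on layers of widths $L_\pm$, normalized so that $\bar\gamma=2L_+\gamma_+-1$.

The main result of [1] is a numerical stability diagram in the plane $(L_+,\gamma_+)$, on which $\bar\gamma\gtrsim0.3$. The authors also gave a heuristic argument that very broad solitons should be stable for every $\bar\gamma>0$. They left this apparent contradiction unresolved, because the required distances were too long to simulate.

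Later work has mostly concerned Eq. (2). Averaged equations were derived in [3], and averaging on bounded rescaled intervals was justified in [4]. For the related dispersion-managed equation, a soliton was followed over logarithmically many rescaled units in [5]. Averaging with exponentially small remainders is available for solutions that stay bounded in a Gevrey space [6], but it does not supply that bound. Long-time stability of solitons under splitting schemes was proved in [7], where a step-size restriction excludes resonances. For time-independent Dirac-type equations, orbital stability is known in the integrable Thirring model [8], and spectral stability for small Soler waves [9].

Two obstacles arise for Eqs. (1). The Hamiltonian is neither conserved nor bounded below. In addition, the layers couple the soliton resonantly to radiation. In related models this coupling causes slow decay [10], so we expect a long lifetime rather than an infinite one.

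Section 2 states and proves the main theorem for the BG model. Section 3 treats the NLS model, Section 4 examines the threshold seen in [1], and Section 5 concludes.

## 2. The stability region for the gap solitons

### 2.1. The main result

Put $\psi=(u,v)$ and $k=-i\partial_x$, and write (1) as

$$i\psi_z=H\psi-\gamma N(\psi),\qquad H=k\sigma_3-\sigma_1 .$$

We use the real inner product $\langle f_1,f_2\rangle=\mathrm{Re}\int f_1\cdot\bar f_2\,dx$ and its norm $\|\cdot\|$. The cubic term $N$ is a gradient, so its real-linear derivative $N'$ is symmetric.

**Theorem 1.** *Let $L\notin\frac\pi2\mathbb Z$; this includes $L=1$. There are positive constants $P_0,\delta_0,c,c_1,C$, depending only on $L$ and $G$, with the following property. Let $\bar\gamma\ne0$ and $0<P\le P_0$, and put*

$$\eta=\tfrac38|\bar\gamma|P,\qquad \lambda=(1-\tfrac12\eta^2)\,\mathrm{sgn}\,\bar\gamma,\qquad \mathbf e=(1,-\mathrm{sgn}\,\bar\gamma)/\sqrt2 .$$

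*Then there is a profile $\Phi(z,x)$, $L$-periodic in $z$, for which (a)–(c) hold.*

*(a) Uniformly in $z$ and $x$,*

$$\Phi=\sqrt{P\eta/2}\,\left[\mathrm{sech}(\eta x)\,\mathbf e+O(P)\right],\qquad \|\Phi(z)\|^2=P+O(P^2).$$

*The field $e^{-i\lambda z}\Phi$ solves (1) up to a residual of $H^1$ norm at most $Ce^{-2c/\eta}$.*

*(b) Let $T_z$ be the real span of $i\Phi(z)$ and $\Phi_x(z)$. Every solution of the linearized equation $iw_z=(H-\lambda)w-\gamma N'(\Phi)w$ satisfies, for $0\le z-s\le e^{c/(3\eta)}$,*

$$\|w(z)\|_{H^1}\le C(1+z-s)\|w(s)\|_{H^1},\qquad \mathrm{dist}_{H^1}(w(z),T_z)\le C\eta^{-1}\|w(s)\|_{H^1}.$$

*(c) Let $e^{-c/\eta}\le\delta\le\delta_0$. Every solution of (1) with $\|\psi(0)-\Phi(0)\|_{H^1}\le\delta$ satisfies, for $0\le z\le c_1\delta^{-1/3}$,*

$$\|\psi(z)-e^{-i\lambda z}\Phi(z)\|_{H^1}\le C\delta^{2/3},\qquad \inf_{\vartheta,y}\|\psi(z)-e^{i\vartheta}\Phi(z,\cdot+y)\|_{H^1}\le C\delta/\eta .$$

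Taking $\delta=e^{-c/\eta}$ gives an open set of exact solutions that keep the soliton shape up to $z=c_1e^{c/(3\eta)}$, whereas the diffraction length is $\eta^{-2}$. At fixed power, the guaranteed number of diffraction lengths therefore tends to infinity as $\bar\gamma\to0$.

Iterating (b) shows that any linear instability has growth rate at most $C\eta^{-1}e^{-c/(3\eta)}$. The powers of $\eta$ and $\delta$ in (c) are not optimized; its range exceeds the diffraction length when $\delta\ll\eta^6$.

The proof first removes the resonances by a Fourier cutoff. It then constructs an exact, linearly stable breather of the truncated system, and finally shows that almost nothing crosses the cutoff.

The substitution $(u,v)\to(\bar u,-\bar v)$ reverses the sign of $\gamma$ [1], so we assume $\bar\gamma>0$. The eigenvalues of $H(k)$ are $\pm\omega(k)$, with $\omega=\sqrt{1+k^2}$. Let $\mathbf e(k)$ be the smooth real unit eigenvector for $+\omega$ with $\mathbf e(0)=\mathbf e$. For scalar $a$ we have $N(a\mathbf e)=g|a|^2a\,\mathbf e$, where $g=3/4$. Set

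$$h=H-\lambda,\qquad \alpha^2=P\eta/2,\qquad Q=\mathrm{sech}(\eta x),$$

so that $g\bar\gamma\alpha^2=\eta^2$ and $\eta\le GP$.

Let $\Pi$ be the Fourier projector onto $|k|\le5\kappa$. We first choose $\kappa$ small in terms of $L$, and then $P_0$ small in terms of $\kappa,L,G$. In particular $\eta\le\kappa/16$. **No constant below depends on $\bar\gamma$ or $P$.**

### 2.2. A breather of the truncated system

For $f(x)=F(\eta x)$ define

$$\|f\|_X^2=\int(1+\xi^2)e^{2|\xi|}|\hat F(\xi)|^2d\xi,$$

and define $X_0$ in the same way without the factor $1+\xi^2$. By Young's inequality, $X$ is an algebra and $X\cdot X_0\subset X_0$. Also $Q,\eta^{-1}Q_x\in X$, since $1<\pi/2$. Let $\mathcal X=H^1(\mathbb R/L\mathbb Z;X)$, which is again an algebra.

**Lemma 1.** *The truncated equation*

$$i\Phi_z=h\Phi-\gamma\Pi N(\Phi),\qquad\Phi=\Pi\Phi,\tag{3}$$

*has a periodic solution $\Phi=\alpha(\varphi+\chi)$, where $\varphi$ is independent of $z$ and*

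$$\|\varphi-Q\mathbf e\|_X\le CP,\qquad\|\chi\|_{\mathcal X}\le CP\eta.$$

*Proof.* On the $n$-th harmonic in $z$, the operator $h-i\partial_z$ has eigenvalues $\pm\omega-\lambda-2\pi n/L$. Let $\Pi_0$ project onto $n=0$, the upper branch and $|k|\le5\kappa$, and put $\Pi_1=\Pi-\Pi_0$. Since $2\notin(2\pi/L)\mathbb Z$ and $\kappa$ is small, the eigenvalues on the range of $\Pi_1$ have modulus at least a constant times $1+|n|$. Hence $(h-i\partial_z)^{-1}\Pi_1$ is bounded from $L^2(\mathbb R/L\mathbb Z;X)$ to $\mathcal X$.

Take $\varphi=\mathbf e(k)\Pi A$, with scalar $A$ in a fixed ball of $X$. The $\Pi_1$ component of (3) is

$$\chi=\alpha^2(h-i\partial_z)^{-1}\Pi_1\gamma N(\varphi+\chi).$$

By contraction it has a solution $\chi(A)$, which is $O(\alpha^2)$ together with its derivative in $A$. The $\Pi_0$ component is $\eta^{-2}(\omega-\lambda)\Pi A=n(A)$, where

$$n(A)=\frac{\alpha^2}{\eta^2}\,\Pi\,\mathbf e(k)^T\frac1L\int_0^L\gamma N(\varphi+\chi)\,dz=g^{-1}\Pi\,\mathbf e(k)^TN(\varphi)+O(P^2).$$

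The error is $\alpha^4/\eta^2=P^2/4$ up to a constant, with no factor $1/\bar\gamma$. Since $|\mathbf e(k)1_{|k|\le5\kappa}-\mathbf e|\le C|k|$, we obtain $n(A)=|A|^2A+O(P)$ as $C^1$ maps from the ball to $X_0$.

Introduce the multipliers

$$M_\eta=\frac{\eta^2\,1_{|k|\le5\kappa}}{\omega-\lambda},\qquad M_0=\frac{2\eta^2}{k^2+\eta^2}.$$

Both are bounded from $X_0$ to $X$, and $\sup_k|M_\eta-M_0|\le C\eta^2$. We solve

$$A=M_\eta\left[n(A)+\beta_1iQ+\beta_2\eta^{-1}Q_x\right]\tag{4}$$

for real $\beta_1,\beta_2$ and $A=Q+B$, with $B\perp iQ,Q_x$.

In the variable $\eta x$, Eq. (4) is an $O(P)$ perturbation, in $C^1$, of the parameter-free equation obtained by replacing $M_\eta$ with $M_0$ and $n(A)$ with $|A|^2A$. That equation has the solution $B=0$, $\beta=0$.

Its linearization is Fredholm of index zero, because $M_0Q^2$ is Hilbert–Schmidt on $X$. It is also injective. Indeed, the NLS operator linearized about $Q$ is symmetric, with kernel spanned by $iQ$ and $Q_x$ [11]. Pairing with this kernel gives $\beta=0$, and then $B=0$. The inverse function theorem now gives a solution of (4) with $\|B\|_X+|\beta|\le CP$ and $A=\Pi A$.

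It remains to show that $\beta=0$. Pair the residual of (3) with $i\Phi$ and with $\Phi_x$, and integrate over a period. Both results vanish by phase and translation invariance. Thus $\beta_1iQ+\beta_2\eta^{-1}Q_x$ is orthogonal to $iA$ and $A_x$. Since $A=Q+O(P)$ in $X$, this forces $\beta=0$. ∎

The residual of $\Phi$ in the full equation is $\gamma(1-\Pi)N(\Phi)$. Its $H^1$ norm is at most $C\alpha^3\eta^{-1/2}e^{-5\kappa/\eta}$. This proves (a), with the choice $c=3\kappa/32$.

### 2.3. Linear stability of the truncated system

Put $V(z)=\gamma(z)N'(\Phi(z))$, whose coefficients are $O(P\eta)$ in $X$. Let $S(z,s)$ be the propagator of $iw_z=(h-\Pi V)w$ on $\Pi L^2$. All Sobolev norms are equivalent on this space.

**Lemma 2.** *For all $z\ge s$,*

$$\|S(z,s)w\|\le C(1+z-s)\|w\|,\qquad \mathrm{dist}(S(z,s)w,T_z)\le C\eta^{-1}\|w\|.$$

*Proof.* Since $2L\notin\pi\mathbb Z$, some positive multiple $\ell$ of $L$ has $\sin2\ell<0$. For $L=1$ one can take $\ell=2$. Put $U=S(\ell,0)$.

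The flow preserves the symplectic form $\langle w_1,iw_2\rangle$, and it has the periodic solutions $i\Phi$ and $\Phi_x$. Therefore $U$ fixes $T_0$ pointwise, and the quantities

$$\Lambda(w)=\langle w,iUw\rangle\quad\text{and}\quad\langle w,\Phi(0)\rangle$$

are invariant under $U$. Both are also unchanged when an element $t$ of $T_0$ is added to $w$. For $\Lambda$ this follows from $\langle t,iUw\rangle=\langle t,iw\rangle=-\langle w,it\rangle$. Such invariant forms are familiar from Krein's theory of periodic Hamiltonian systems. The choice of $\ell$ will make $\Lambda$ positive on the negative-energy branch.

Write $w=\mathbf e(k)a+w_-$, with $w_-$ on the lower branch, and define

$$[w]^2=\eta^2\|a\|^2+\|a_x\|^2+\|w_-\|^2 .$$

Then $\eta\|w\|\le[w]\le C\|w\|$, and

$$\|e^{ish}w-a\mathbf e\|\le C[w]\qquad(|s|\le\ell).\tag{5}$$

One iteration of Duhamel's formula gives

$$\Lambda(w)=\langle w,\sin(\ell h)w\rangle-\int_0^\ell\langle e^{i(\ell-s)h}w,V(s)e^{-ish}w\rangle\,ds+O(P^2\eta^2\|w\|^2).$$

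By (5), replacing both propagated fields in the integral with $a\mathbf e$ costs $O(P\eta\|w\|[w])=O(P)[w]^2$. By Lemma 1, uniformly in $x$,

$$\int_0^\ell V\,ds=\ell\bar\gamma\alpha^2N'(\varphi)+O(\alpha^4)=\ell\eta^2g^{-1}N'(Q\mathbf e)+O(P\eta^2).$$

The symbol of $\sin(\ell h)$ equals $\frac\ell2(k^2+\eta^2)(1+O(\kappa^2))$ on the upper branch and $|\sin2\ell|+O(\kappa^2)$ on the lower branch. The constants in $O(\kappa^2)$ depend only on $\ell$. Consequently

$$\Lambda(w)=\ell\,q(a)+|\sin2\ell|\,\|w_-\|^2+\left(O(\kappa^2)+O(P)\right)[w]^2,$$

where

$$q(a)=\int\left\{\tfrac12|a_x|^2+\tfrac12\eta^2|a|^2-\eta^2Q^2\left(3(\mathrm{Re}\,a)^2+(\mathrm{Im}\,a)^2\right)\right\}dx .$$

This is the Hessian of the NLS action at its soliton. Weinstein's coercivity estimate [11] gives absolute constants $c_0,C_0>0$ such that

$$q(a)+C_0\eta^2\sum_{j=1}^3\langle a,f_j\rangle^2\ge c_0\left(\|a_x\|^2+\eta^2\|a\|^2\right),$$

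where $f_1,f_2,f_3$ are $Q,iQ,Q_x$ normalized in $L^2$.

After normalization, $\Phi(0),i\Phi(0),\Phi_x(0)$ differ from $f_1\mathbf e,f_2\mathbf e,f_3\mathbf e$ by $O(P)$ in $L^2$. Using (5) with $s=0$, and taking first $\kappa$ and then $P_0$ small, we find $c_2>0$ such that

$$\tilde\Lambda(w):=\Lambda(w)+2\ell C_0\eta^2\frac{\langle w,\Phi(0)\rangle^2}{\|\Phi(0)\|^2}\ge c_2[w]^2\qquad\text{for }w\perp T_0 .$$

Now let $w$ be arbitrary, and let $r_n$ be the component of $U^nw$ orthogonal to $T_0$. The two invariances give

$$c_2[r_n]^2\le\tilde\Lambda(r_n)=\tilde\Lambda(w)\le C\|w\|^2 .$$

Thus $\|r_n\|\le C\|w\|/\eta$. Moreover,

$$\|U^{n+1}w-U^nw\|=\|(U-1)r_n\|\le\|(e^{-i\ell h}-1)r_n\|+CP\eta\|r_n\|\le C[r_n]\le C\|w\|.$$

This proves both bounds at multiples of $\ell$. Propagators over distances at most $\ell$ are uniformly bounded and map the planes $T_z$ onto one another, so the lemma follows. ∎

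### 2.4. Removal of the cutoff

Waves with $|k|\ge\kappa/2$ have nonzero group velocity and leave the soliton. The next lemma expresses this as a local smoothing estimate of Kato and Kenig–Ponce–Vega type [12].

**Lemma 3.** *Let $iw_z=hw-F$ on $[0,Z]$, where $w(0)$ and $F$ have Fourier support in $|k|\ge\kappa/2$. Then, with $C$ independent of $Z$,*

$$\|w\|_{L^\infty_zL^2_x}+\|w\|_{L^\infty_xL^2_z}\le C\left(\|w(0)\|+\|F\|_{L^1_xL^2_z}\right).$$

*Proof.* Suppose first that $F=0$. On each branch and each half-line in $k$, change variables to $\tau=\pm\omega(k)$ and use Plancherel's theorem in $z$. Since $|\omega'|$ is bounded below, this gives the $L^\infty_xL^2_z$ bound. The dual estimate bounds the Duhamel term in $L^\infty_zL^2_x$.

For the remaining bound, choose a smooth $b(k)$ that vanishes for $|k|\le\kappa/4$ and equals 1 for $|k|\ge\kappa/2$. By the Fourier–Laplace transform in $z$ and Minkowski's inequality, it suffices that $b(k)(H-\tau)^{-1}$ have a convolution kernel bounded uniformly for $\mathrm{Im}\,\tau>0$.

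The kernel of $(H-\tau)^{-1}$ is $(H+\tau)e^{-\nu|x|}/(2\nu)$, where $\nu^2=1-\tau^2$ and $\mathrm{Re}\,\nu>0$. It is uniformly bounded when $|\nu|^2\ge\kappa^2/32$. Applying $b(k)$, which is convolution with a finite measure, preserves this. When $|\nu|^2<\kappa^2/32$, we have $|k^2+\nu^2|\ge k^2/2$ on the support of $b$. The symbol then differs from $(H-i)^{-1}$ by $O((1+k^2)^{-1})$, which is integrable. ∎

**Frequency shells.** Fix an even $\phi\in C_c^\infty(-1,1)$ whose integer translates sum to 1, and put $\Delta_j=\phi(k/\eta-j)$. The kernels of these multipliers are uniformly bounded in $L^1$.

Sobolev's inequality on a period in $z$, together with Lemma 1, gives

$$\sum_je^{2|j|}\|\Delta_j\Phi\|^2_{L^2_xL^\infty_z}\le C\alpha^2/\eta\le CP .$$

Write $Vw=V_1w+V_2\bar w$. The coefficients are $\gamma$ times quadratic expressions in $\Phi,\bar\Phi$. The Cauchy–Schwarz inequality therefore yields

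$$\|\Delta_lV_{1,2}\|_{L^1_xL^\infty_z}\le CPe^{-|l|}.\tag{6}$$

The small factor here is the power alone. This is why $P_0$ does not depend on $\bar\gamma$.

**Proof of (b).** The initial point plays no role, so take $s=0$. Put $\varepsilon=e^{-\kappa/(4\eta)}$, and let $Z\le\varepsilon^{-1/8}=e^{c/(3\eta)}$. Write $f=w(0)$ and $W=\sup_{[0,Z]}\|w\|_{H^1}$.

Split $f$ at $|k|=3\kappa$. By linearity we may assume that

$$\hat f(k)=0\quad\text{for }\big||k|-k_0\big|<\kappa,\qquad\text{where }k_0=2\kappa\text{ or }4\kappa .$$

We use an exponential weight, in the spirit of Agmon estimates, to show that this empty band stays almost empty.

*Step 1: a weighted estimate.* Let $\varrho(k)$ be even, with $\log\varrho$ continuous and piecewise linear, interpolating the values

$$\varrho=\varepsilon\ \ (|k|\le k_0-\kappa),\qquad\varrho(k_0)=\varepsilon^{-1},\qquad\varrho=1\ \ (|k|\ge k_0+\kappa).$$

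The slope of $\log\varrho$ is at most $1/(2\eta)$ in modulus. The even weights $m_j=(1+|j|\eta)\varrho(j\eta)$ therefore satisfy $m_i\le Ce^{3|i-j|/4}m_j$. Because of the empty band,

$$\sum_jm_j^2\|\Delta_jf\|^2\le C\|f\|_{H^1}^2 .$$

On $[0,Z]$ define

$$Y^2=\sum_jm_j^2\|\Delta_jw\|^2_{L^\infty_xL^2_z},\qquad Y_*^2=\sum_jm_j^2\|\Delta_j(Vw)\|^2_{L^1_xL^2_z}.$$

Bernstein's inequality shows that $Y$ is finite. The product of shell $l$ of $V$ with shell $j$ of $w$ or its conjugate contributes to shell $i$ only if $|i-l\mp j|\le3$. Hence (6) and Young's inequality for sequences give $Y_*\le CPY$.

The shells with $|j|\eta<\kappa$ have $m_j\le2\varepsilon$. By Bernstein's inequality they contribute at most $C\varepsilon Z^{1/2}W\le C\varepsilon^{1/2}W$ to $Y$. Lemma 3 applies to every other shell. Summing over shells, and absorbing $CPY$ for small $P_0$, we obtain

$$Y+\sup_z\Big(\sum_{|j|\eta\ge\kappa}m_j^2\|\Delta_jw(z)\|^2\Big)^{1/2}\le C\left(\|f\|_{H^1}+\varepsilon^{1/2}W\right).\tag{7}$$

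Define

$$J=\sum_{|j|\eta\le k_0}\Delta_j,\qquad w^\circ=\sum_{\left||j|\eta-k_0\right|\le\kappa/4}\Delta_jw .$$

We have $\varrho\ge1$ for $|k|\ge k_0$, and $\varrho\ge\varepsilon^{-1/2}$ on the shells of $w^\circ$. Thus (7) implies

$$\|(1-J)w(z)\|_{H^1}\le C\left(\|f\|_{H^1}+\varepsilon^{1/2}W\right),\qquad\|w^\circ(z)\|\le C\varepsilon^{1/2}W.\tag{8}$$

*Step 2: the low frequencies.* Since $\Pi J=J$,

$$i(Jw)_z=(h-\Pi V)Jw+R,\qquad R=\Pi(VJ-JV)w.$$

Split the coefficients of $V$ at frequency $\kappa/8$. By their bound in $X$, the high-frequency part is $O(\varepsilon^{1/2})$ in $L^\infty$.

The symbol of $J$ is real and even. It equals 1 for $|k|\le k_0-\eta$ and 0 for $|k|\ge k_0+\eta$. The Fourier support of $w-w^\circ$ lies in $\big||k|-k_0\big|\ge\kappa/4-\eta$. Hence the commutator of $J$ with the low-frequency part of $V$ annihilates $w-w^\circ$. By (8), $\|R(z)\|\le C\varepsilon^{1/2}W$.

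Lemma 2 and Duhamel's formula bound the effect of $R$ by $C(1+Z)^2\varepsilon^{1/2}W\le C\varepsilon^{1/4}W$. Together with (8), this gives

$$\|w(z)-S(z,0)Jf\|_{H^1}\le C\|f\|_{H^1}+C\varepsilon^{1/4}W.\tag{9}$$

By Lemma 2 again, $W\le C(1+Z)\|f\|_{H^1}+C\varepsilon^{1/4}W$. Since $\varepsilon$ is small, $W\le C(1+Z)\|f\|_{H^1}$, which is the first bound in (b). The right side of (9) is now at most $C\|f\|_{H^1}$, so the second bound follows from Lemma 2. ∎

### 2.5. Nonlinear stability

**Proof of (c).** Write $\psi=e^{-i\lambda z}(\Phi+w)$. Then $iw_z=(h-V)w-F$, where

$$F=\gamma\left[N(\Phi+w)-N(\Phi)-N'(\Phi)w\right]+\gamma(1-\Pi)N(\Phi).$$

As long as $\|w\|_{H^1}\le1$, part (a) gives $\|F\|_{H^1}\le C(\|w\|_{H^1}^2+\delta^2)$.

Put $Z=c_1\delta^{-1/3}$, with $c_1\le1$ and $\delta_0=c_1^3$. Then $1\le Z\le e^{c/(3\eta)}$, so (b) applies. Let $C_1\ge1$ be such that the linear propagator has norm at most $C_1Z$ on $[0,Z]$. While $\|w\|_{H^1}\le2C_1\delta Z$, Duhamel's formula gives

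$$\|w(z)\|_{H^1}\le C_1\delta Z+CZ^2(\delta Z)^2=(C_1+Cc_1^3)\,\delta Z .$$

For small $c_1$ this improves the assumed bound. By continuity and local well-posedness in $H^1$, the solution exists and obeys the bound on all of $[0,Z]$. This proves the first estimate.

The second bound in (b), used in the same Duhamel formula, gives

$$\mathrm{dist}_{H^1}(w(z),T_z)\le C\eta^{-1}(\delta+\delta^2Z^3)\le C\delta/\eta .$$

Let $t=\vartheta\,i\Phi+y\Phi_x$ be the point of $T_z$ nearest to $w(z)$, so that $\|t\|_{H^1}\le C\delta Z$. By Lemma 1, $i\Phi$ and $\Phi_x$ are nearly orthogonal, with norms comparable to $P^{1/2}$ and $\eta P^{1/2}$. Hence $|\vartheta|+\eta|y|\le CP^{-1/2}\delta Z$.

Lemma 1 also gives $\|\partial_x^j\Phi\|_{H^1}\le CP^{1/2}\eta^j$ for $j\le2$. Taylor's formula then yields

$$\|e^{i\vartheta}\Phi(z,\cdot+y)-\Phi(z)-t\|_{H^1}\le CP^{-1/2}\delta^2Z^2\le C\delta/\eta,$$

because $\delta Z^2\le1$ and $P\ge\eta/G$. This completes the proof of Theorem 1. ∎

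## 3. Stability of solitons in the NLS model

**Theorem 2.** *For Eq. (2), with any period $L$ and any $\bar\gamma>0$, the conclusions of Theorem 1 hold with $H=k^2/2$, $\eta=\bar\gamma P/2$, $\lambda=-\eta^2/2$ and $\mathbf e=1$.*

*Proof.* Repeat Section 2 with $g=1$, $\omega=k^2/2$ and $\mathbf e(k)=1$. There is no lower branch, so no condition on $L$ is needed and we take $\ell=L$.

Only the kernel bound in Lemma 3 changes. The kernel of $(k^2/2-\tau)^{-1}$ has modulus at most $|2\tau|^{-1/2}$, which suffices for $|\tau|\ge\kappa^2/64$. For smaller $|\tau|$, the symbol $b(k)/(k^2/2-\tau)$ is uniformly integrable. ∎

The next proposition shows that the condition $\bar\gamma>0$ cannot be weakened for standing beams of small amplitude.

**Proposition 3.** *Let $\bar\gamma\le0$, and let $Z$ be a positive multiple of $L$. Suppose that an $H^1$ solution of (2), of power $P$, satisfies $|u|^2\le1/(6GL)$ and $\|u_x\|\le K$ on $[0,Z]$. Then, for every $R>0$,*

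$$\frac1Z\int_0^Z\!\!\int\mathrm{sech}^2(x/R)\,|u_x|^2\,dx\,dz\le\frac{4RK\sqrt P}{Z}+\frac{4P}{3R^2}.\tag{10}$$

*Proof.* Put $\rho=|u|^2$, $j=\mathrm{Im}(\bar uu_x)$ and $\zeta=\mathrm{sech}^2(x/R)$. Define

$$I=\int R\tanh(x/R)\,j\,dx,\qquad E=\int\zeta|u_x|^2dx,\qquad D=\int\zeta\rho^2dx .$$

The local virial identity, with $|\zeta''|\le2/R^2$, gives

$$I'=E-\tfrac12\gamma D-\tfrac14\int\zeta''\rho\,dx\ge E-\tfrac12\gamma D-\frac{P}{2R^2}.$$

From $\rho_z=-j_x$ and $|\zeta'|\le2\zeta/R$ we get

$$|D'|=2\Big|\int(\zeta\rho)_x\,j\,dx\Big|\le\frac{6E+2P/R^2}{6GL}.$$

The function $\Gamma(z)=\int_0^z(\gamma-\bar\gamma)$ vanishes at $0$ and $Z$, and $|\Gamma|\le GL$. Since $\bar\gamma\le0$, integration by parts gives $-\int_0^Z\gamma D\ge\int_0^Z\Gamma D'$. Therefore

$$I(Z)-I(0)\ge\frac12\int_0^ZE\,dz-\frac{2PZ}{3R^2}.$$

Finally, $|I|\le RK\sqrt P$. ∎

Suppose a beam keeps a standing soliton shape of width $1/\eta$. Then $K\le C\eta\sqrt P$, and the left side of (10) is at least a constant times $P\eta^2$ for all $R\ge1/\eta$. Taking $R$ to be a large multiple of $1/\eta$ forces $Z\le C\eta^{-2}$. Such a beam thus lasts a bounded number of diffraction lengths when $\bar\gamma\le0$, in contrast with exponentially many when $\bar\gamma>0$.

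## 4. Generation of solitons and the numerical threshold

The simulations in [1] started from the soliton of the uniform medium $\gamma\equiv1$, without adjusting it to $\bar\gamma$. For Eqs. (1) this soliton is

$$u=\sqrt{2/3}\,\sin\theta\ \mathrm{sech}(x\sin\theta-i\theta/2),\qquad v=-\bar u.\tag{11}$$

(The prefactor is printed as $1/\sqrt3$ in [1]; substitution into (1) gives the value above.) For Eq. (2) the input is $\theta\,\mathrm{sech}(\theta x)$.

This protocol has its own threshold. The following statement combines ordinary averaging, as in [4], with known inverse-scattering results.

**Proposition 4.** *Fix $\gamma$ with $0<\bar\gamma\le1$ and $\bar\gamma\ne1/4$. In either model, let $\psi_\theta$ be the solution with the input just described. Then*

$$\lim_{T\to\infty}\ \lim_{\theta\to0}\ \frac{|\psi_\theta(T/\theta^2,0)|}{|\psi_\theta(0,0)|}=\max\left(0,\ 2-\bar\gamma^{-1/2}\right).$$

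*Proof.* For the BG model put $\psi_\theta=\theta g^{-1/2}e^{-iz}\Psi(T,y)$, with $T=\theta^2z$ and $y=\theta x$. Then $\Psi(0)\to\mathrm{sech}(y)\,\mathbf e$ in $H^1$, and

$$i\Psi_T=\theta^{-2}\left(H(-i\theta\partial_y)-1\right)\Psi-g^{-1}\gamma(T/\theta^2)N(\Psi).$$

The free group is unitary on $H^1$. By dominated convergence, its action on $f\mathbf e$ tends to $(e^{iT\partial_y^2/2}f)\mathbf e$. The convergence is uniform for bounded $T$ and for $f$ in compact subsets of $H^1$. Also, $\gamma(T/\theta^2)$ converges weakly to $\bar\gamma$. Let $A$ solve

$$iA_T+\tfrac12A_{yy}+\bar\gamma|A|^2A=0,\qquad A(0)=\mathrm{sech}\,y .$$

Then $A\mathbf e$ satisfies the Duhamel equation for $\Psi$ up to $o(1)$ in $H^1$, uniformly for bounded $T$. Gronwall's inequality gives $\Psi\to A\mathbf e$ in $H^1$. The same argument applies to (2), with $g=1$ and without the carrier phase.

Put $\sigma=\sqrt{\bar\gamma}$. The function $\sigma A$ solves the standard focusing NLS equation with data $\sigma\,\mathrm{sech}\,y$. By Satsuma and Yajima [13], these data have no spectral singularities when $0<\sigma\le1$ and $\sigma\ne1/2$. They have no eigenvalue in the upper half-plane if $\sigma<1/2$, and exactly one, the simple eigenvalue $i(\sigma-1/2)$, if $\sigma>1/2$.

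For such data, [14, Theorem 1.1] states that at bounded $y$ the solution equals its soliton part up to $O(T^{-1/2})$. That part is zero for $\sigma<1/2$. Otherwise it is a standing soliton of amplitude $2\sigma-1$, centered at $y=0$ because the solution is even. Division by $\sigma$ gives the claim. ∎

In the broad-beam limit the launching threshold is thus $\bar\gamma=1/4$, or $L_+\gamma_+=5/8$. It is a hyperbola in the parameter plane and is the same for both models. The boundary found in [1] has $L_+\gamma_+$ between 0.65 and 0.70. At $\bar\gamma=0.3$ the formula leaves only about 17% of the input amplitude, which would be hard to separate from radiation.

The diagram in [1] used $\theta\approx0.484\pi$, which is not small, so this comparison is suggestive and is not a proof about those simulations. For broad beams, however, the conclusion is rigorous. When $0<\bar\gamma<1/4$, the input (11) fails to produce a soliton in the limit of Proposition 4, although Theorem 1 shows that stable solitons exist there.

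## 5. Conclusion

At low power, and over distances exponential in the soliton width, the stability region of the layered BG model is the whole set $\bar\gamma\ne0$. For the NLS model it is $\bar\gamma>0$, and this condition is sharp for standing beams of small amplitude. A single power bound serves all maps with a given period and a given bound on $|\gamma|$, so reducing the average only broadens the soliton. The apparent contradiction noted in [1] is resolved by distinguishing the stability of a soliton from its generation by a prescribed input.

The results do not cover infinite distances, large powers, the resonant periods $L\in\frac\pi2\mathbb Z$, or the BG model at exactly zero average. In the nonlinear estimate, the guaranteed distance depends on the size of the perturbation, and it is exponential only for exponentially small perturbations. Whether a neighborhood of fixed relative size survives equally long remains open.
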